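\documentclass[12pt]{amsart}
\usepackage{amsmath,amscd,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{out}{Outline}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\End}{end}

\begin{document}
\title{Fiber products, handles and ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klein proved that a map $X\to B$ out of a Poincar\'e duality space
determines an $A_\infty$-ring structure on the Thom spectrum
$(X\times^B X)^{-\tau}$. We give an elementary proof. The maps over
$B$ from $X$ to its fiberwise suspensions form a strictly associative
ring spectrum. Extension by zero sends this ring to the Thom spectrum,
and an induction on handles shows that it does so by a weak
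equivalence. The space $X$ need not be connected.
\end{abstract}
\maketitle

\section{Introduction}

The loop product of Chas and Sullivan \cite{CS} makes the shifted
homology of the free loop space $LM$ of a closed oriented manifold
into a ring. Cohen and Jones \cite{CJ1} traced this product to a
multiplication on a Thom spectrum over $LM$. Klein \cite{Kl2} then
replaced $M$ by a Poincar\'e duality space, and the diagonal
$M\to M\times M$ by an arbitrary map. The purpose of this paper is to
prove Klein's theorem by a direct geometric argument.
\medskip

Let $X$ be a finitely dominated Poincar\'e duality space of dimension
$d$. Write $-\tau$ for its Spivak fibration, normalized to have virtual
dimension $-d$. A space $Y$ over $X$ then has a Thom spectrum
$Y^{-\tau}$. Given any map $X\to B$, we place the homotopy fiber
product $X\times^B X$ over $X$ by the first projection.

\begin{bigthm}[Klein]\label{main}
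The spectrum $(X\times^B X)^{-\tau}$ is an $A_\infty$-ring spectrum.
Hence $E_{*+d}(X\times^B X)$ is a graded associative ring whenever $X$
is orientable for the multiplicative theory $E$.
\end{bigthm}

(The proof in \cite{Kl2} is for connected $X$, and the general case is
asserted there. The argument below covers both.)
\medskip

The ring is easy to describe. Make $X\to B$ a fibration. An element of
the $n$-th space $R_n$ is a continuous rule which assigns to each
$x\in X$ either a basepoint, or a pair $(y,v)$ with $y$ in the same
fiber as $x$ and $v\in\R^n$. To multiply two rules, apply one after the
other and concatenate the vectors. The resulting ring spectrum $R$ is
also the spectrum of sections of the fiberwise suspensions of
$X\times^B X\to X$. So Theorem \ref{main} comes down to the following
form of Atiyah duality.

\begin{bigthm}\label{dual}
Let $Y\to X$ be a fibration, and let $\Gamma(X)$ be the spectrum whose
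$n$-th space consists of the sections of the fiberwise suspension
$\Sigma^n_XY_+\to X$. Then the Spivak collapse map induces a weak
equivalence
$$
\Gamma(X)\overset{\sim}{\longrightarrow} Y^{-\tau}\, .
$$
\end{bigthm}

To prove this, we thicken $X$ (or $X\times S^1$, which has no
finiteness obstruction) to a compact region $W\subset\R^N$. A section
over $W$ extends by zero to a map defined on $S^N$. Over a single
handle this operation is suspension, and the five lemma does the rest.
\medskip

The last result is not needed for Theorem \ref{main}. It confirms that
our ring is the one Klein constructed. As in \cite[\S3]{Kl2}, take
$B=BG$, where $G$ is the realization of a simplicial group, and let $F$
be the $G$-space obtained by pulling $EG$ back to $X$.

\begin{bigthm}\label{endo}
As a ring spectrum, $R$ is weakly equivalent to the derived
$G$-equivariant endomorphism ring of $\Sigma^\infty F_+$.
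\end{bigthm}

\subsection*{Examples}

{\flushleft (1).} {\sl The identity of $X$.}
Here $R_n=\map(X,S^n)$ with the pointwise smash product, and Theorem
\ref{dual} is ordinary Atiyah duality.

{\flushleft (2).} {\sl The map to a point.}
Here $R_n=\map(X,X_+\wedge S^n)$. For a finite set $X$ this is
B\"okstedt's model \cite{Bk} for a matrix ring over the sphere spectrum.

{\flushleft (3).} {\sl The diagonal of $X$.}
Here $R$ is a strictly associative and unital model for $(LX)^{-\tau}$.

\subsection*{Earlier proofs}
What is offered here is the proof; the statements are known.
Theorem \ref{dual} is a case of Poincar\'e duality with coefficients in
an equivariant or parametrized spectrum \cite{Kl1}, \cite{Kl3}. The
shortest previous route to Theorem \ref{main} that we know of follows
this duality by an adjunction. Its current form uses local systems of
spectra, for which see \cite{Lu} and the appendix of \cite{La}.
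One sets up the stable category of coefficients, constructs the
dualizing spectrum, proves that the norm map is an equivalence,
identifies the dualizing spectrum with the Spivak fibration, and
obtains the product from an enrichment of the category. Our proof of
Theorem \ref{main} takes none of these steps. It works with spaces and
sequences of spaces, and both the product and the equivalence are given
by formulas. No fibrant replacement, Postnikov tower or spectral
sequence occurs.

Several ideas are borrowed. For closed manifolds, Cohen and Klein
\cite[\S4]{CK} describe the string topology ring by sections, and Cohen
and Jones \cite{CJ2} describe it by fiberwise endomorphisms.
Unstabilized section spaces appear in \cite[\S5]{Kl3}. The closest
relative of Lemma \ref{handles} below is the neighborhood form of
Costenoble--Waner duality \cite[\S18.5]{MS}, \cite[Th.~7.7.1]{Mk}.
There the same collapse map gives one half of a duality in a bicategory
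of parametrized spectra; we need neither the other half nor the
bicategory. Induction on handles is a classical way to prove Poincar\'e
duality, and its use for section spaces follows the scanning arguments
of McDuff \cite{Mc} and B\"odigheimer \cite{Bd}. Crossing with a circle
is Mather's trick \cite{Mt}.

\begin{out}
Conventions and quoted results are collected in \S2. Theorem \ref{dual}
is proved in \S3 and Theorem \ref{main} in \S4. The comparison with
Klein's ring occupies \S5.
\end{out}

\section{Language}

\subsection*{Spaces and spectra}
Spaces are compactly generated and weak Hausdorff, and fibrations are
Hurewicz fibrations. In a pair $(P,Q)$, the inclusion is a closed
cofibration. We set $P/\emptyset=P_+$ and $S^n=\R^n\cup\infty$.

A spectrum is a sequence of based spaces $A_n$ with maps
$A_n\wedge S^1\to A_{n+1}$. A weak equivalence is a map inducing
isomorphisms on the groups $\operatorname{colim}_n\pi_{i+n}A_n$.
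For a based space $Z$, the spectrum $\Omega^N\Sigma^\infty Z$ has
$n$-th space $\Omega^N(Z\wedge S^n)$. It is the $N$-fold desuspension
of $Z$, and its $i$-th homotopy group is the stable homotopy group
$\pi^s_{i+N}(Z)$.

By a {\it region} we mean a compact PL $N$-manifold $W\subset\R^N$.
It has a collapse map $c_W\colon S^N\to W/\partial W$, and it can be
built from the empty set by attaching finitely many handles
\cite[Ch.~6]{RS}.

\subsection*{Sections}
Let $Y\to X$ be a fibration. For a space $P$ over $X$, let $Y_P\to P$
be the pullback. The functor $P\mapsto Y_P$ preserves homotopy
equivalences and closed cofibrations \cite[Th.~12]{St}. Put
$$
\Sigma^n_XY_+ \,:=\, (Y\times S^n)\cup_{Y\times\infty}X\, .
$$
Its fiber over $x$ is $(Y_x)_+\wedge S^n$. This construction commutes
with pullback \cite[\S2.1]{MS}. Therefore a path lifting function for
$Y$ induces one for $\Sigma^n_XY_+$, which is thus a fibration over $X$.

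Let $\Gamma(P)_n$ be the space of maps $P\to\Sigma^n_XY_+$ over $X$,
or equivalently of sections of $\Sigma^n_P(Y_P)_+\to P$. Its basepoint
is the {\it zero section}, which selects the basepoint of every fiber.
These spaces form a spectrum $\Gamma(P)$, with structure maps
$(s\wedge v)(p)=s(p)\wedge v$. By homotopy lifting, the contravariant
functor $\Gamma$ takes closed cofibrations to levelwise fibrations, and
homotopy equivalences to levelwise weak equivalences.

\subsection*{Poincar\'e spaces}
A Poincar\'e duality space is a finitely dominated space, of CW
homotopy type, which satisfies duality for all local coefficient
systems \cite{Wa}. It need not be orientable. (Only constant
coefficients are displayed in \cite[\S2]{Kl2}, but the proof there rests
on \cite{Kl1} and requires this notion; compare \cite[\S2]{Kl3}.)

A {\it Spivak pair} of rank $k$ for $X$ is a triple $(P,Q,\rho)$, where
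$Q\to X$ is a fibration with fibers homotopy equivalent to $S^{k-1}$,
the space $P$ is its mapping cylinder, and
$$
\rho\colon S^N\to P/Q,\qquad N=d+k,
$$
represents a fundamental class of $X$ under the twisted Thom
isomorphism. For a fibration $Y\to X$, the quotient $Y_P/Y_Q$ is the
Thom space of the pullback of $Q$ to $Y$. So
\begin{equation}\label{thom}
Y^{-\tau}=\Omega^N\Sigma^\infty(Y_P/Y_Q)\, .
\end{equation}
As usual, $X$ is {\it $E$-orientable} if $Q\to X$ has a Thom class in
$E$-cohomology.

We quote two classical results. The first is the construction and
uniqueness of the Spivak fibration, which give $-\tau$ its meaning.

\begin{thm}[{Spivak \cite{Sp}, Wall \cite[3.4, 3.5]{Wa}}]\label{spivak}
Fix a Poincar\'e duality space having the homotopy type of a finite
complex. If $(P,Q,\rho)$ is a Spivak pair for it of sufficiently large
rank, then there are a region $W\subset\R^N$ and a homotopy equivalence
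of pairs $g\colon(W,\partial W)\to(P,Q)$ such that $gc_W\simeq\rho$.
\end{thm}

Here $W$ is a regular neighborhood of the finite complex. Spivak shows
that $\partial W\to W$, made into a fibration, is spherical and gives a
Spivak pair with collapse map $c_W$. Uniqueness of Spivak pairs
supplies $g$. For a disconnected space one works a component at a time,
since for large rank $\pi_N(P/Q)$ is the direct sum over the components.

\begin{thm}[{Mather \cite{Mt}}]\label{mather}
If $X$ is finitely dominated, then $X\times S^1$ has the homotopy type
of a finite complex.
\end{thm}

\subsection*{$A_\infty$-rings}
An {\it orthogonal ring spectrum} consists of based $O(n)$-spaces $R_n$,
associative $O(m)\times O(n)$-equivariant products
$R_m\wedge R_n\to R_{m+n}$, and equivariant based maps
$\iota\colon S^n\to R_n$. It is required that the non-basepoint of
$S^0$ map to a two-sided unit, that
$\iota(v)\iota(w)=\iota(v\wedge w)$, and that $s\,\iota(v)$ and
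$\iota(v)\,s$ differ by the block permutation of coordinates. The
underlying spectrum has structure maps $s\wedge v\mapsto s\,\iota(v)$.

These data amount to a strict monoid for the smash product
\cite[\S22]{MMSS}, and so to an $A_\infty$-ring. (They can be converted
to an $S$-algebra by \cite[Ch.~I]{MM}.) Following \cite{Kl2}, we also
apply the term $A_\infty$-ring to any weakly equivalent spectrum.

\section{The proof of Theorem \ref{dual}}

Fix a fibration $Y\to X$.

\subsection*{Extension by zero}
Let $(P,Q)$ be any pair over $X$, and let $\rho\colon S^N\to P/Q$ be
any based map. Put
$$
T(P,Q):=\Omega^N\Sigma^\infty(Y_P/Y_Q)\, .
$$
For $s\in\Gamma(P)_n$, the composite
$P\to\Sigma^n_P(Y_P)_+\to(Y_P/Y_Q)\wedge S^n$ of $s$ with the quotient
map sends $Q$ to the basepoint. It therefore induces a map $\bar s$ on
$P/Q$. Define a map of spectra
$$
e\colon\Gamma(P)\to T(P,Q),\qquad e(s)=\bar s\circ\rho\, .
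$$
Call the triple $(P,Q,\rho)$ {\it good} if $e$ is a weak equivalence.

Goodness is homotopy invariant. Indeed, let $g\colon(P',Q')\to(P,Q)$ be
a homotopy equivalence of pairs with $g\rho'\simeq\rho$, and place $P'$
over $X$ by means of $g$. The composite
$$
\Gamma(P)\xrightarrow{g^*}\Gamma(P')\xrightarrow{e'}T(P',Q')
\xrightarrow{g_*}T(P,Q)
$$
is $s\mapsto\bar s\circ g\rho'$, which is homotopic to $e$. Since $g^*$
and $g_*$ are weak equivalences, one triple is good if and only if the
other is.

For a Spivak pair, $T(P,Q)=Y^{-\tau}$ by \eqref{thom}, and
$\Gamma(X)\to\Gamma(P)$ is a weak equivalence. Thus Theorem \ref{dual}
is the assertion that Spivak pairs are good.

\subsection*{Handles}
The main step involves no duality hypothesis.

\begin{lem}\label{handles}
For every region $W\subset\R^N$ and every map $W\to X$, the triple
$(W,\partial W,c_W)$ is good.
\end{lem}

\begin{proof}
In this case $e(s)$ equals $s$ on the interior of $W$ and is the
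basepoint on the rest of $S^N$. We induct on the number of handles,
starting with the empty region. Write $W=V\cup H$, where $V$ has one
handle fewer, $H\cong D^j\times D^{N-j}$, and
$$
\partial_0H:=H\cap V=S^{j-1}\times D^{N-j},\qquad
\partial_1H:=H\cap\partial W=D^j\times S^{N-j-1}.
$$
Let $\Gamma(H,\partial_0H)$ consist of the sections over $H$ which
vanish on $\partial_0H$. Such a section induces a map
$H/\partial H\to(Y_H/Y_{\partial_1H})\wedge S^n$. Precomposing with
$c_H$ defines the map $e_H$ in the diagram
$$
\begin{CD}
\Gamma(H,\partial_0H) @>>> \Gamma(W) @>>> \Gamma(V)\\
@Ve_HVV @VeVV @VeVV\\
T(H,\partial_1H) @>>> T(W,\partial W) @>>> T(V,\partial V)\, .
\end{CD}
$$
The top row is the restriction fibration together with its fiber. The
bottom row comes from the cofiber sequence of
$Y_{\partial W}\subset Y_{H\cup\partial W}\subset Y_W$; note that
$H\cup\partial W$ is the complement in $W$ of the interior of $V$.
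So both rows are homotopy fiber sequences of spectra. The diagram
commutes strictly, because every vertical map is extension by zero.
By induction and the five lemma, it suffices to show that $e_H$ is a
weak equivalence.

The map $e_H$ is natural in the fibration $Y_H\to H$, and its source
and target preserve fiber homotopy equivalences. As $H$ is
contractible, we may assume $Y_H=H\times K$ for some space $K$. With
$Z=K_+\wedge S^n$, the $n$-th level of $e_H$ is then
$$
\map_*(S^j\wedge D^{N-j}_+,Z)\to
\Omega^N(D^j_+\wedge S^{N-j}\wedge Z)\, .
$$
Restrict to the maps which are constant along $D^{N-j}$, project away
$D^j$, and use $c_H$ to identify $S^N$ with
$H/\partial H=S^j\wedge S^{N-j}$. These are homotopy equivalences,
compatible with the structure maps. They turn $e_H$ into
$$
\Omega^jZ\to\Omega^N(S^{N-j}\wedge Z),\qquad
s\mapsto\bigl(a\wedge b\mapsto b\wedge s(a)\bigr)\, .
$$
On homotopy groups of spectra, this is the suspension isomorphism
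$\pi^s_{i+j}(K_+)\cong\pi^s_{i+N}(S^{N-j}\wedge K_+)$.
\end{proof}

By Theorem \ref{spivak}, this already proves Theorem \ref{dual} when $X$
is a finite complex and the rank is large. The general case is a
retract of an instance of the lemma.

\subsection*{Crossing with a circle}
Let $(P,Q,\rho)$ be any Spivak pair for $X$. For a region
$C\subset\R^m$, consider the triple
\begin{equation}\label{product}
(P\times C,\ Q\times C\cup P\times\partial C,\ \rho\wedge c_C)\, ,
\end{equation}
placed over $X$ through $P$. Its extension map has the form
$$
e_C\colon\Gamma(P\times C)\to
T_C:=\Omega^{N+m}\Sigma^\infty(Y_P/Y_Q\wedge C/\partial C)\, .
$$

Take $m$ large, and let $A\cong S^1\times D^{m-1}$ be a solid torus in
$\R^m$. For $C=A$, the triple \eqref{product} is homotopy equivalent to
a Spivak pair for the Poincar\'e space $X\times S^1$: its spherical
fibration is the pullback of $Q$ suspended $m-1$ times, and
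$\rho\wedge c_A$ represents $\pm[X]\times[S^1]$. By Theorems
\ref{mather} and \ref{spivak} it is homotopy equivalent to the triple of
a region. Lemma \ref{handles} now shows that $e_A$ is a weak equivalence.

Choose an $m$-simplex $\Delta$ in the interior of $A$. There is a
strictly commutative diagram
$$
\begin{CD}
\Gamma(P) @>>> \Gamma(P\times A) @>>> \Gamma(P\times\Delta)\\
@VeVV @Ve_AVV @Ve_\Delta VV\\
T(P,Q) @>>{\wedge\, c_A}> T_A @>>> T_\Delta\, ,
\end{CD}
$$
in which the upper maps are pullback and restriction, and the lower
right map is induced by the collapse
$A/\partial A\to\Delta/\partial\Delta$. The upper composite is a weak
equivalence because $\Delta$ is contractible. The lower composite is
smash product with the homotopy equivalence $c_\Delta$, so it induces
the $m$-fold suspension isomorphism. Hence $\pi_*(e)$ is a retract of
the isomorphism $\pi_*(e_A)$, and is itself an isomorphism. This proves
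Theorem \ref{dual}. \qed

\section{The proof of Theorem \ref{main}}

Replace $X\to B$ by its mapping path fibration. This does not change
the homotopy type of $X$, and the strict fiber product $Y=X\times_BX$
is now a model for $X\times^BX$. The first projection $Y\to X$ is a
fibration, and $\Sigma^n_XY_+$ is the pullback of $\Sigma^n_BX_+$ along
$X\to B$. The $n$-th space of $\Gamma(X)$ is therefore the space of
maps over $B$
$$
R_n:=\map_B(X,\Sigma^n_BX_+)\, .
$$
Let $O(n)$ act on it through $S^n$. For $s\in R_m$ and $t\in R_n$,
define $st\in R_{m+n}$ to be the composite
$$
X\xrightarrow{\ t\ }\Sigma^n_BX_+
\xrightarrow{\ s\wedge1\ }\Sigma^{m+n}_BX_+\, ,
\qquad (s\wedge1)(y\wedge v)=s(y)\wedge v\, ,
$$
and define $\iota\colon S^n\to R_n$ by $\iota(v)(x)=x\wedge v$.

The product is continuous and equivariant, and it vanishes if either
factor does. It is associative, since $r(st)$ and $(rs)t$ both equal
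$(r\wedge1)\circ(s\wedge1)\circ t$. If $s(x)=y\wedge w$, then
$$
(s\,\iota(v))(x)=y\wedge w\wedge v
\qquad\text{and}\qquad
(\iota(v)\,s)(x)=y\wedge v\wedge w\, .
$$
These formulas give all the conditions on $\iota$. The first also shows
that the structure maps are those of $\Gamma(X)$. So $R$ is an
orthogonal ring spectrum with underlying spectrum $\Gamma(X)$, and
Theorem \ref{dual} provides a weak equivalence
$$
R\overset{\sim}{\longrightarrow}(X\times^BX)^{-\tau}\, .
$$

If $E$ is multiplicative, the external product and the multiplication
of $R$ make $E_*(R)$ a graded associative ring. A Thom class for $-\tau$
pulls back to one over $X\times^BX$, and the Thom isomorphism gives
$$
E_*(R)\cong E_*\bigl((X\times^BX)^{-\tau}\bigr)
\cong E_{*+d}(X\times^BX)\, .
$$
This proves Theorem \ref{main}. \qed

\begin{rem}
If $B\to C$ is a further fibration, composition with
$\Sigma^n_BX_+\to\Sigma^n_CX_+$ preserves products and units and
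commutes with $e$. So the base change map
$(X\times^BX)^{-\tau}\to(X\times^CX)^{-\tau}$ studied in \cite{Kl2} is
modeled by a strict ring homomorphism.
\end{rem}

\section{The proof of Theorem \ref{endo}}

Now $X\to B=BG$ is a fibration and $F=EG\times_BX$. Let $M$ be the
orthogonal spectrum with $G$-action given by $M_n=F_+\wedge S^n$. Its
strict endomorphism ring $\End_G(M)$ has $n$-th space
$\map_G(F,F_+\wedge S^n)$.

Pulling back along $EG\to B$ defines a ring homomorphism
$R\to\End_G(M)$: if $s(x)=y\wedge v$, then the image of $s$ sends
$(u,x)$ to $(u,y)\wedge v$. At level $n$, this is the map of section
spaces induced by a map of fibrations over $X$,
$$
\Sigma^n_XY_+\to F\times_G(F_+\wedge S^n)\, .
$$
On fibers, the latter is obtained by applying $(-)_+\wedge S^n$ to the
inclusion of a fiber of $F\to EG$. That inclusion is a homotopy
equivalence, as $EG$ is contractible. Since $X$ has CW homotopy type,
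$R\to\End_G(M)$ is a levelwise weak equivalence.

It remains to compare $\End_G(M)$ with the derived ring. For this we
use the stable model structure on $\Sigma^\infty G_+$-modules
\cite[Th.~12.1]{MMSS}, in which $M$ has the homotopy type of a
cofibrant object. Choose a weak equivalence $j\colon M\to M'$ to an
$\Omega$-spectrum with the same property, so that $\End_G(M')$ is the
derived ring. By passing to the mapping cylinder, arrange that $j$ has
the homotopy extension property. Consider the maps
$$
\End_G(M)\xrightarrow{\ j_*\ }\hom_G(M,M')
\xleftarrow{\ j^*\ }\End_G(M')\, .
$$
By our choices, $j^*$ is a levelwise fibration and a weak equivalence.
The map $j_*$ is $\map_G(F,j)$, formed levelwise. If $F$ were a finite
free $G$-complex, it would be a weak equivalence by induction on cells,
an $i$-cell contributing the weak equivalence $\Omega^ij$. Because $X$ is
finitely dominated, $F$ is an equivariant homotopy retract of such a
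complex. So $j_*$ is a weak equivalence as well.

The pullback of $j_*$ and $j^*$ is a subring of
$\End_G(M)\times\End_G(M')$. Its two projections are ring homomorphisms,
and by the above they are weak equivalences. This proves Theorem
\ref{endo}. \qed

\end{document}
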